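# The disk minimizes the heat trace for given conformal radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a conformal map of the unit disk $\mathbb D$ onto a planar domain $\Omega$, with $|f'(0)|=1$. We show that the Dirichlet heat traces satisfy
$$Z_\Omega(t)\ge Z_{\mathbb D}(t)\qquad\text{for every }t>0,$$
with equality only when $f$ is affine. The corresponding inequality for sums of reciprocal eigenvalues is due to Pólya and Schiffer. Laugesen and Morpurgo extended it to the spectral zeta function and left the heat trace open. We assume neither convexity nor regularity of $\Omega$.

The main step is to show that, on every bounded planar domain, the second variation of the heat trace with respect to the logarithm of the conformal factor is positive. This also implies that the heat trace of $f(r\mathbb D)/r$ increases with $r$.

## 1 Introduction

We begin with some notation and history. For a planar domain $\Omega$, let $H=-\Delta$ be the Dirichlet Laplacian and let $p_t(z,w)$ be the kernel of $e^{-tH}$. The heat trace is
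$$Z_\Omega(t)=\int_\Omega p_t(z,z)\,dz\in(0,\infty].$$
It increases with $\Omega$. For bounded $\Omega$ it equals $\sum_j e^{-t\lambda_j}$, where $\lambda_1\le\lambda_2\le\cdots$ are the eigenvalues of $H$.

Luttinger [Lu] proved that the disk maximizes $Z_\Omega(t)$ among domains of given area. If one fixes the conformal radius instead, the disk tends to be extremal in the opposite direction. Suppose that $\Omega=f(\mathbb D)$ with $f$ univalent and $|f'(0)|=1$. Pólya and Szegő [PSz] showed that $\lambda_1(\Omega)\le\lambda_1(\mathbb D)$. In 1954 Pólya and Schiffer [PSc] showed that the disk minimizes $\sum_{j\le n}1/\lambda_j$ for each $n$. In 1998 Laugesen and Morpurgo [LM] proved that it minimizes $\sum_j\Phi(1/\lambda_j)$ for convex increasing $\Phi$, and in particular the spectral zeta function. Their theorem is the closest earlier result to ours.

The heat trace corresponds to $\Phi(\kappa)=e^{-t/\kappa}$, which is convex only for $\kappa\le t/2$. The theorem of [LM] therefore applies to it when $t\lambda_1(\Omega)\ge2$. At the other end, for a fixed domain and sufficiently small $t$, the inequality follows from Weyl's law, because $\Omega$ has larger area than $\mathbb D$ unless $f$ is affine. The purpose of this paper is to prove it for all domains and all times.

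Recent work on related questions includes stability of the ball for regularized Dirichlet traces at fixed volume [Ka], and log-concavity of the heat trace along linear deformations of symmetric convex bodies [FP].

### 1.1 Main result

**Theorem 1.1.** *Let $f$ be univalent on $\mathbb D$ with $f(0)=0$ and $f'(0)=1$, and suppose that $f$ is not the identity. Let $t>0$. Then the heat trace at time $t$ of $f(r\mathbb D)/r$ is strictly increasing in $r\in(0,1)$, and*
$$Z_{f(\mathbb D)}(t)>Z_{\mathbb D}(t).$$

By scaling, every simply connected domain with conformal radius $R$ at some point has heat trace at least that of the disk of radius $R$. We deduce the theorem from a statement that does not require simple connectivity.

**Definition 1.2.** For a bounded domain $\Omega$ and a bounded real function $\rho$ on it, we write $Z_\Omega(t;\rho)=\sum_je^{-t\lambda_j(\rho)}$, where $\lambda_j(\rho)$ are the Dirichlet eigenvalues of $-\Delta\chi=\lambda e^\rho\chi$. This is the heat trace of the metric $e^\rho|dz|^2$.

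**Theorem 1.3.** *Let $\Omega$ be a bounded planar domain, let $t>0$, and let $\varphi\in L^\infty(\Omega)$ be real and nonzero. Then*
$$Q(\varphi):=\frac{d^2}{d\tau^2}\Big|_{\tau=0}Z_\Omega(t;\tau\varphi)>0 .$$

**Remark 1.4** (Other functionals). Integrating Theorem 1.1 in $t$ shows that the disk minimizes $\sum_jF(\lambda_j)$ for every completely monotone $F$. Also, the Brownian loop measure [LW] gives mass $Z_\Omega(t/2)\,dt/t$ to the loops in $\Omega$ with duration in $dt$. So for every set of durations, the disk contains the least mass of loops.

**Remark 1.5** (Flatness is needed). For $\varphi=1$ we have $Q=\sum_jt\lambda_j(t\lambda_j-1)e^{-t\lambda_j}$. On a round sphere with a small cap removed, $\lambda_2/\lambda_1$ is large, and this sum is negative at $t=1/(2\lambda_1)$. Thus Theorem 1.3 is not an abstract trace inequality.

### 1.2 Proof outline

Until Section 5, the domain $\Omega$ is bounded, all functions are real, and we scale so that $t=1$. Let $\chi_j$ be orthonormal eigenfunctions of $H$, and put $\varphi_{ij}=\int\varphi\chi_i\chi_j$. Define
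$$h(x)=xe^{-x},\qquad k(x,y)=\frac{x+y}{2}\cdot\frac{h(x)-h(y)}{y-x},$$
with $k$ extended to the diagonal by continuity.

**Proposition 1.6.** *The map $\rho\mapsto Z_\Omega(1;\rho)$ is $C^2$ on $L^\infty(\Omega)$, and $Q(\varphi)=\sum_{i,j}\varphi_{ij}^2\,k(\lambda_i,\lambda_j)$.*

*Proof.* Let $\Phi(\kappa)=e^{-1/\kappa}$ for $\kappa>0$ and $\Phi(\kappa)=0$ otherwise. Then $Z_\Omega(1;\rho)=\operatorname{Tr}\Phi(T)$, where $T=H^{-1/2}e^\rho H^{-1/2}$. Since $\sum\lambda_j^{-2}<\infty$, the operator $T$ depends smoothly on $\rho$ in Hilbert–Schmidt norm.

On self-adjoint Hilbert–Schmidt operators, $\operatorname{Tr}\Phi(T)$ is $C^2$. Its first two derivatives in a direction $X$, written in an eigenbasis of $T$, are
$$\sum_i\Phi'(\kappa_i)X_{ii}\qquad\text{and}\qquad\sum_{i,j}\frac{\Phi'(\kappa_i)-\Phi'(\kappa_j)}{\kappa_i-\kappa_j}X_{ij}^2 .$$
This is immediate for polynomials that vanish to second order at $0$, and it follows for $\Phi$ by approximating $\Phi''$ uniformly on compact intervals. With $\kappa_i=1/\lambda_i$, the chain rule gives
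$$Q(\varphi)=\sum_{i,j}\varphi_{ij}^2\Big[\frac{\lambda_ih(\lambda_i)-\lambda_jh(\lambda_j)}{\lambda_j-\lambda_i}+\frac{h(\lambda_i)+h(\lambda_j)}2\Big].$$
The bracket equals $k(\lambda_i,\lambda_j)$. ∎

The kernel $k$ is negative near the origin and along the axes. We must therefore show that the matrix of a multiplication operator cannot concentrate there. We do this with two inequalities. The first, proved in Section 2, is effective near the axes.

**Lemma 1.7.** *We have*
$$\sum_{i,j}\varphi_{ij}^2\Big[h(\lambda_i)-\frac{4e^{-\lambda_i}}{5+\lambda_j}\Big]\ge0 .$$

The second, proved in Section 3, is effective when both eigenvalues are of order one. To state it, we introduce the following functions of $\lambda\ge0$:
$$u=\frac{\lambda}{11},\qquad a=(1-u)_+,\qquad b=(u-1)_+,\qquad G=a^2,\qquad m=ua^4,$$
$$q=\frac{2a^3+2a^2+a}{4},\qquad S=\frac{1.56}{1+5u},\qquad W=\frac1{1+2b},$$
$$g=\frac u4\,(7q+3SW)-\Big(1-\frac{8u}3\Big)a^4 .$$

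**Lemma 1.8.** *We have*
$$\sum_{i,j}\varphi_{ij}^2\big[G(\lambda_i)g(\lambda_j)+m(\lambda_i)W(\lambda_j)\big]\ge0 .$$

In Section 4 we check that the two inequalities together suffice. Put
$$A(x,y)=5k(x,y)-h(x)-h(y)+\frac{4e^{-x}}{5+y}+\frac{4e^{-y}}{5+x},$$
$$B(x,y)=G(x)g(y)+G(y)g(x)+m(x)W(y)+m(y)W(x).$$

**Lemma 1.9.** *We have $A(x,y)>B(x,y)$ for all $x,y\ge0$.*

*Proof of Theorem 1.3, assuming the lemmas.* All the sums converge absolutely, since $\sum_j\varphi_{ij}^2\le\|\varphi\|_\infty^2$. By Proposition 1.6, Lemmas 1.7 and 1.8, and the symmetry of $\varphi_{ij}$,
$$5Q(\varphi)\ge\sum_{i,j}\varphi_{ij}^2\,(A-B)(\lambda_i,\lambda_j).$$
The right side is positive by Lemma 1.9. ∎

## 2 Energy density vs. return probability

Set
$$K(z)=p_1(z,z),\qquad E(z)=\sum_jh(\lambda_j)\chi_j(z)^2,\qquad V(z)=-\log\big(4\pi K(z)\big).$$
The number $4\pi K(z)$ is the probability that a Brownian bridge from $z$ to $z$ stays in $\Omega$, so $V\ge0$. We prove Lemma 1.7 in two steps.

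*Step 1: A Hardy inequality with weight $V$.* Functions of low energy cannot concentrate where $V$ is large (Proposition 2.1).

*Step 2: A pointwise bound on $E/K$.* This ratio can be small only where $V$ is large (Proposition 2.2).

Step 1 uses three standard trace inequalities; see [Si, Ar].

- The Gibbs principle: if $\Gamma\ge0$ and $\operatorname{Tr}\Gamma=1$, then $-\operatorname{Tr}\Gamma\log\Gamma\le\operatorname{Tr}\Gamma L+\log\operatorname{Tr}e^{-L}$ for self-adjoint $L$ with $e^{-L}$ of trace class.
- The Golden–Thompson inequality: $\operatorname{Tr}e^{-H-U}\le\operatorname{Tr}e^{-H}e^{-U}$ for bounded self-adjoint $U$.
- The Araki–Lieb–Thirring inequality: $\operatorname{Tr}(YXY)^r\ge\operatorname{Tr}Y^rX^rY^r$ for $X,Y\ge0$ and $0<r<1$.

The way we combine the first two is taken from Frank and Lieb [FL].

**Proposition 2.1.** *For $\psi\in H^1_0(\Omega)$ we have $\int V\psi^2\le\int|\nabla\psi|^2$.*

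*Proof.* By Fatou's lemma we may assume that $\psi\in C_c^\infty(\Omega)$ and $\int\psi^2=1$. Let $\Gamma$ have kernel $\psi(z)e^{-|z-w|^2/4}\psi(w)$. Then
$$\Gamma\ge0,\qquad\operatorname{Tr}\Gamma=1,\qquad\operatorname{Tr}\Gamma H=1+\int|\nabla\psi|^2 .$$
The kernel is smooth and compactly supported, so $\operatorname{Tr}\Gamma^r<\infty$ for all $r>0$.

Apply the Araki–Lieb–Thirring inequality on $L^2(\mathbb R^2)$ with $Y=|\psi|$ and $X=4\pi e^{\Delta}$. This gives
$$\operatorname{Tr}\Gamma^r\ge\frac{(4\pi)^{r-1}}r\int|\psi|^{2r},\qquad0<r<1,$$
with equality at $r=1$. Comparing derivatives at $r=1$, we get
$$-\operatorname{Tr}\Gamma\log\Gamma\ge1-\int\psi^2\log(4\pi\psi^2).$$

Next let $U=-\log(\psi^2/K+\varepsilon)$, so that $\operatorname{Tr}e^{-H}e^{-U}=1+\varepsilon\int K$. Apply the Gibbs principle with $L=H+U$, then the Golden–Thompson inequality, and let $\varepsilon\to0$. We obtain
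$$-\operatorname{Tr}\Gamma\log\Gamma\le1+\int|\nabla\psi|^2-\int\psi^2\log(\psi^2/K).$$
The last two displays give the result. ∎

**Proposition 2.2.** *At every point of $\Omega$ we have $E\ge4K/(5+V)$.*

*Proof.* Take the point to be the origin and let $v=p_{1/2}(0,\cdot)\in H^1_0(\Omega)$. Then
$$\int v^2=K,\qquad\int|\nabla v|^2=E,\qquad0\le v(w)\le\frac1{2\pi}e^{-|w|^2/2}.$$
So under the probability measure $v^2\,dw/K$, the variable $s=|w|^2$ has density at most $e^{V-s}$.

Let $j_1<j_2<\cdots$ be the positive zeros of the Bessel function $J_0$, so that $j_1^2=5.783\ldots$ Put
$$\omega=5+V,\qquad R=1.3\,\omega,\qquad\beta=j_1^2/R .$$
Then $R\ge6.5$ and $4.44/\omega\le\beta\le0.89$. For $s<R$, the product formula for $J_0$ gives $-\nabla\log J_0(\sqrt\beta\,|w|)=\eta(s)w$, where
$$\eta(s)=\sum_{n\ge1}\frac{2\beta}{j_n^2-\beta s}\le\frac2{R-s}+\frac1R .$$
Here we used $\sum_{n\ge2}2/(j_n^2-j_1^2)=1/j_1^2$, which follows from $J_0''(j_1)=-J_0'(j_1)/j_1$. The function $\eta$ increases from $\beta/2$ to $\infty$. It therefore equals $1$ at a point
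$$s_0\ge R-\frac{2R}{R-1}\ge s_1:=R-2.37 .$$

Define a Lipschitz vector field by $\xi=\eta(s)w$ for $s\le s_0$ and $\xi=w$ for $s\ge s_0$. Then $\operatorname{div}\xi-|\xi|^2$ equals $\beta$ for $s<s_0$ and $2-s$ for $s>s_0$. Expanding $\int|\nabla v+v\xi|^2\ge0$, we find
$$\frac EK\ge\beta-\int_{s_1}^\infty(s-2+\beta)e^{V-s}\,ds\ge\frac{4.44}\omega-1.3(\omega-1.9)e^{-0.3\omega-2.63}.$$
Finally,
$$1.3\,\omega(\omega-1.9)e^{-0.3\omega-2.63}\le1.3(\omega-0.95)^2e^{-0.3\omega-2.63}\le1.3\Big(\frac{20}3\Big)^2e^{-4.915}<0.43 .$$
Hence $E/K\ge4/\omega$. ∎

*Proof of Lemma 1.7.* For $\psi\in L^2(\Omega)$, Proposition 2.1 gives
$$\langle\psi,(5+H)^{-1}\psi\rangle=\sup_{v\in H_0^1}\int\big(2\psi v-5v^2-|\nabla v|^2\big)\le\int\frac{\psi^2}{5+V}.$$
Take $\psi=\varphi\chi_i$, multiply by $4e^{-\lambda_i}$, and sum over $i$. By Proposition 2.2,
$$\sum_{i,j}\varphi_{ij}^2\frac{4e^{-\lambda_i}}{5+\lambda_j}\le\int\varphi^2\frac{4K}{5+V}\le\int\varphi^2E=\sum_{i,j}\varphi_{ij}^2h(\lambda_i).\qquad∎$$

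## 3 Low modes vs. intermediate modes

Commutators with the coordinate functions give the universal eigenvalue inequalities of Payne, Pólya and Weinberger [PPW] and of Harrell and Stubbe [HS]. Lemma 1.8 is an inequality of the same type, with a multiplication operator inserted. The only property of $\varphi$ that we use is that it commutes with the coordinates $X_1,X_2$.

In this section $a,b,G,\dots$ also denote the corresponding functions of $H$. Note that $a$ and $G$ have finite rank. We first record a bound on gradients.

**Proposition 3.1.** *For $\psi\in H_0^1(\Omega)$ and $s>0$,*
$$\sum_{\alpha=1}^2\langle\partial_\alpha\psi,(H+s)^{-1}\partial_\alpha\psi\rangle\le\langle\psi,H(H+s)^{-1}\psi\rangle .$$

*Proof.* The left side is the supremum of $2\langle\nabla\psi,v\rangle-\|\nabla v\|^2-s\|v\|^2$ over $v\in H_0^1(\Omega;\mathbb R^2)$. Such $v$ satisfy $\|\operatorname{div}v\|\le\|\nabla v\|$. Write $\psi=\psi_1+\psi_2$ with $\psi_1=s(H+s)^{-1}\psi$, and integrate by parts in the term containing $\psi_2$. The supremum is then at most $s^{-1}\|\nabla\psi_1\|^2+\|\psi_2\|^2$, which equals the right side. ∎

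For $\alpha=1,2$, define the finite rank operator
$$M_\alpha=\int_0^\infty e^{-rb}\,\partial_\alpha\,a^2e^{-ra}\,dr .$$
We write $M\psi=(M_1\psi,M_2\psi)$ and $M^*\psi=(M_1^*\psi,M_2^*\psi)$.

**Proposition 3.2.** *We have $[X_\alpha,G]=-\frac2{11}(M_\alpha-M_\alpha^*)$. Moreover, for $\psi\in L^2(\Omega)$,*
$$\|M\psi\|^2\le\langle\psi,Hq\,\psi\rangle,\qquad\|M^*\psi\|^2\le\langle\psi,HSW\psi\rangle .$$

*Proof.* In the eigenbasis, the matrix of $\partial_\alpha$ is antisymmetric and $(\lambda_i-\lambda_j)(X_\alpha)_{ij}=-2(\partial_\alpha)_{ij}$. Write $a_i=a(\lambda_i)$, and similarly for $b$ and $G$. For $\lambda_i\ne\lambda_j$,
$$\frac{G_i-G_j}{\lambda_i-\lambda_j}=-\frac1{11}\Big(\frac{a_j^2}{a_j+b_i}+\frac{a_i^2}{a_i+b_j}\Big),$$
with the convention $0/0=0$. Since $(M_\alpha)_{ij}=(\partial_\alpha)_{ij}\,a_j^2/(a_j+b_i)$, the commutator formula follows.

For the bounds we use
$$\int_0^\infty(1+r)^2a^4e^{-2ra}\,dr=q,\qquad\int_0^\infty\frac{e^{-2rb}}{(1+r)^2}\,dr\le W,\qquad q\le S. \tag{3.1}$$
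The first is a direct computation. The second holds because the derivative of $-e^{-2rb}/(1+r)$ is at least $(1+2b)e^{-2rb}/(1+r)^2$. The third says that $(2a^3+2a^2+a)(6-5a)\le6.24$ on $[0,1]$. The maximum of this polynomial is $6.21\ldots$, attained near $a=0.81$.

Since $\|e^{-rb}\|\le1$, we have $\|M\psi\|\le\int_0^\infty\|H^{1/2}a^2e^{-ra}\psi\|\,dr$. Cauchy–Schwarz with the probability density $(1+r)^{-2}$ gives the first bound. For the second, apply Cauchy–Schwarz to each eigenfunction coefficient of $M_\alpha^*\psi$:
$$\|M^*\psi\|^2\le\int_0^\infty\sum_\alpha\langle\partial_\alpha e^{-rb}\psi,\;q\,\partial_\alpha e^{-rb}\psi\rangle\frac{dr}{(1+r)^2}.$$
Now replace $q$ by $S$, apply Proposition 3.1 with $s=11/5$, and use (3.1). ∎

*Proof of Lemma 1.8.* The operator $Y_\alpha=G\partial_\alpha G$ is antisymmetric and of finite rank. Since $\varphi$ commutes with $X_\alpha$,
$$0=\operatorname{Tr}[G\varphi Y_\alpha\varphi,X_\alpha]=\operatorname{Tr}\big([G,X_\alpha]\varphi Y_\alpha\varphi\big)+\operatorname{Tr}\big(G\varphi[Y_\alpha,X_\alpha]\varphi\big).$$
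Also, for any $\psi$,
$$\langle\psi,[Y_\alpha,X_\alpha]\psi\rangle=\|G\psi\|^2+2\langle[X_\alpha,G]\psi,\partial_\alpha G\psi\rangle .$$
Put $\psi_i=\varphi\chi_i$, sum over $\alpha$, and insert the commutator formula. We obtain
$$\sum_iG_i\|G\psi_i\|^2=\frac2{11}\sum_iG_i\langle(M-M^*)\psi_i,\nabla G\psi_i\rangle-\frac2{11}\sum_\alpha\operatorname{Tr}(M_\alpha\varphi Y_\alpha\varphi). \tag{3.2}$$

For the first term on the right, Proposition 3.2 and the inequality $2xy\le\frac34x^2+\frac43y^2$ give
$$\frac2{11}\langle(M-M^*)\psi,\nabla G\psi\rangle\le\Big\langle\psi,\;u\Big(\frac34q+\frac34SW+\frac83a^4\Big)\psi\Big\rangle .$$

For the second, write
$$\operatorname{Tr}(M_\alpha\varphi Y_\alpha\varphi)=\int_0^\infty\operatorname{Tr}\big((\partial_\alpha a^2e^{-ra}\varphi G)(\partial_\alpha G\varphi e^{-rb})\big)\,dr .$$
Multiply the first factor by $1+r$, divide the second by $1+r$, and use Cauchy–Schwarz for Hilbert–Schmidt norms. By (3.1),
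$$\frac2{11}\sum_\alpha|\operatorname{Tr}(M_\alpha\varphi Y_\alpha\varphi)|\le\sum_{i,j}\varphi_{ij}^2\big[(uq)(\lambda_i)\,G_j^2+m(\lambda_i)W(\lambda_j)\big].$$
In the first summand, bound $G_j^2$ by $G_j$ and interchange $i$ and $j$. Substituting both estimates into (3.2) gives the lemma. ∎

## 4 An inequality in two variables

We now prove Lemma 1.9 by reducing it to inequalities in one variable. Several of these are checked with the following *interpolation rule*: if $F''\le C$ on $[s_1,s_2]$ with $C\ge0$, then $F(s)$ lies below its chord by at most
$$\tfrac C2(s-s_1)(s_2-s)\le\tfrac C8(s_2-s_1)^2 .$$
Listed values are rounded in the direction in which they are used.

**Proposition 4.1.** *Let $\gamma(\lambda)=-0.975+0.68\lambda-0.04\lambda^2$.*

(a) *On $[0,3]$ we have $g\le G\gamma$.*

(b) *On $[0,11]$ we have $g\le0.49$ and $g+0.015\le(15-\lambda)/19$.*

(c) *We have $m\le0.082$, $\;m\le1.75h$, and $m\le1.5h+0.015G$.*

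*Proof.* On $[0,11]$,
$$g=\tfrac7{16}u(5-11u+8u^2-2u^3)+\frac{1.17u}{1+5u}-\Big(1-\frac{8u}3\Big)a^4,$$
$$-121g''=\tfrac{160}3a^3-\tfrac{19}2a^2-\tfrac78+\frac{11.7}{(1+5u)^3}.$$

(a) At $\lambda=0,\frac12,1,\dots,3$, the function $G\gamma-g$ is at least
$$0.025,\quad0.008,\quad0.005,\quad0.008,\quad0.011,\quad0.012,\quad0.009 .$$
Its second derivative is at most $0.11$, so the interpolation error is less than $0.004$.

(b) At $\lambda=3,4,\dots,11$, the function $g$ is at most
$$0.364,\quad0.459,\quad0.473,\quad0.443,\quad0.392,\quad0.336,\quad0.283,\quad0.236,\quad0.195 .$$
Moreover, $-g''$ is at most $0.13$ on $[3,11]$, at most $0.05$ on $[5,11]$, and negative on $[9,11]$. The interpolation rule and (a) give $g\le0.49$, which implies the second bound on $[0,5]$. On $[5,11]$ the second bound follows from the interpolation rule.

(c) The maximum of $m$ is $4^4/5^5$. The ratio $m/h=a^4e^\lambda/11$ increases to its maximum at $\lambda=7$, which is less than $1.75$. For $\lambda\le6.3$ we have $m/h\le1.66$ and $m/G\le4/27$. For $\lambda\ge6.3$ we have $m\le0.105G$. In both ranges it follows that $m-1.5h\le0.015G$. ∎

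For the rest of the section we assume $x\le y$, and put $\sigma=(x+y)/2$ and $d=(y-x)/2$. Then
$$k=\sigma e^{-\sigma}\Big(\sigma\frac{\sinh d}d-\cosh d\Big),\qquad h(x)+h(y)=2e^{-\sigma}(\sigma\cosh d-d\sinh d). \tag{4.1}$$

**Proposition 4.2.** *We have $A>B$ if $y\le3$.*

*Proof.* Put the last two terms of $A$ over the denominator $(5+x)(5+y)\le(5+\sigma)^2$. By (4.1),
$$A\ge2e^{-\sigma}\sum_{n\ge0}c_n\frac{d^{2n}}{(2n)!},\qquad c_n=\frac{2.5\sigma^2}{2n+1}-3.5\sigma+2n+\frac{4(5+\sigma-2n)}{(5+\sigma)^2}.$$
Since $\sigma\le3$, the $c_n$ increase for $n\ge2$, and $c_2\ge-2(\sigma-\frac32)_+$. We have $d\le d_*:=\min(\sigma,3-\sigma)$, so $\sum_{n\ge2}d^{2n}/(2n)!\le d^4/22$. The terms with $n\ge2$ therefore contribute at least
$$-\tfrac2{11}e^{-\sigma}(\sigma-\tfrac32)_+(3-\sigma)^4\ge-0.02\cdot\mathbf 1_{\sigma>3/2}.$$

To bound $B$, use Proposition 4.1(a) together with $m(x)+m(y)\le2m(\sigma)+m''(\sigma)d^2$. The latter holds because $m''''<0$ on $[0,3]$. We get
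$$A-B\ge L(\sigma,d^2)-0.02\cdot\mathbf 1_{\sigma>3/2},$$
where, with all functions evaluated at $\sigma$,
$$L(\sigma,z)=e^{-\sigma}(2c_0+c_1z)-\Big(a^2-\frac z{121}\Big)^2(2\gamma-0.08z)-2m+\frac{a^2(8-20u)}{121}\,z .$$
This function is concave in $z\in[0,d_*^2]$, so it suffices to consider the two endpoints.

*The endpoint $z=0$.* We have $L(\sigma,0)\ge2e^{-\sigma}(c_0+e^\sigma a^4P)$, where $P=0.975-0.771\sigma+0.04\sigma^2$.

If $P\ge0$, then $\sigma<1.4$ and $e^\sigma a^4\ge e^{0.6\sigma}\ge1+0.6\sigma$. Using $4/(5+\sigma)\ge(7-\sigma)/9$, we get
$$c_0+e^\sigma a^4P\ge2.077\sigma^2-3.798\sigma+1.752>0 .$$
If $P<0$, we use $e^\sigma a^4\le5.7$ and $4/(5+\sigma)\ge\frac12$ to get
$$c_0+e^\sigma a^4P\ge2.728\sigma^2-7.895\sigma+6.057>0.34 .$$
In this case $L(\sigma,0)>0.03$.

*The endpoint $z=d_*^2$.* For $\sigma\le\frac34$ we have $c_1>0$ and $L$ is increasing in $z$, so there is nothing more to check. For larger $\sigma$, the function $\Lambda(\sigma)=L(\sigma,d_*^2)$ satisfies the following bounds.

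| $\sigma$ | $0.75$ | $1$ | $1.25$ | $1.5$ | $2$ | $2.5$ | $3$ |
|---|---|---|---|---|---|---|---|
| $\Lambda\ge$ | $0.269$ | $0.093$ | $0.028$ | $0.029$ | $0.49$ | $0.70$ | $0.69$ |

On $[\frac34,1]$, $[1,\frac32]$ and $[\frac32,3]$, the second derivative $\Lambda''$ is less than $4$, $2$ and $2$ respectively. (In each case it is largest at the left endpoint, where it is about $3.5$, $1.7$ and $1.3$.) The interpolation rule gives $\Lambda>0.01$ on $[\frac34,\frac32]$. On $[\frac32,2]$ it gives
$$\Lambda(\tfrac32+s)\ge0.029+0.9s-s(\tfrac12-s)\ge0.029,$$
and on $[2,3]$ it gives $\Lambda>0.4$. ∎

**Proposition 4.3.** *We have $A>B$ if $x\le2$ and $y\ge3$.*

*Proof.* Here $g(y)\ge0$, and Proposition 4.1(a) gives $g(x)\le-0.975+0.86x-0.145x^2$. Put $J=y(h(x)-h(y))/(y-x)$. Then $A-B\ge D(y)+I(x,y)$, where
$$D(y)=\frac4{5+y}-3.5h(y)+0.975G(y)-g(y)-m(y),$$
$$I(x,y)=1.5h(x)-m(x)+\frac{5xJ}y-\frac{4(1-e^{-x})}{5+y}-G(y)(0.86x-0.145x^2).$$

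At $y=3,4,\dots,11$, the function $D$ is at least
$$0.053,\quad0.065,\quad0.059,\quad0.047,\quad0.036,\quad0.030,\quad0.030,\quad0.037,\quad0.054 .$$
Since $D''\le0.18$ on $[3,11]$, it is positive on this interval. For $y\ge11$ we have $g(y)\le2.6/y$, $\;4/(5+y)\ge2.75/y$ and $3.5h(y)\le0.01/y$, so again $D>0$.

It remains to show that $I\ge0$. We have
$$J-h(x)=\frac{x^2e^{-x}-y^2e^{-y}}{y-x}\ge-\frac{(0.4481-x^2e^{-x})_+}{3-x}\ge-\epsilon,$$
where $\epsilon=0.16$ for $x\le1.25$ and $\epsilon=0.001$ for $x>1.25$. Also,
$$G(y)\le\frac{1.63}y,\qquad\frac4{5+y}\le\frac5{16}+\frac9{16y}.$$
These estimates give a lower bound for $I$ that is affine in $1/y\in[0,\frac13]$, and we check its two endpoints.

At $1/y=0$, the bound is
$$1.5h(x)-m(x)-\tfrac5{16}(1-e^{-x})\ge(1.5-0.31-1)h(x)\ge0 .$$
At $1/y=\frac13$, we bound the convex functions $m(x)/x$ and $(1-e^{-x})/x$ by their chords on $[0,2]$. The bound is then at least
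$$x\big(F(x)-1.059-\tfrac53\epsilon\big),\qquad F(x)=e^{-x}\big(\tfrac32+\tfrac53x\big)+0.244x .$$
On $[0,2]$ the function $F$ first increases and then decreases. Since $F(0)=1.5$, $F(1.25)>1.33$ and $F(2)>1.14$, the bound is nonnegative. ∎

**Proposition 4.4.** *We have $A>B$ if $x\ge2$ and $3\le y\le11$.*

*Proof.* By (4.1),
$$2k-h(x)-h(y)=2e^{-\sigma}\Big[\sum_{n\ge0}\frac{(\sigma-2n-1)^2d^{2n}}{(2n+1)!}-\cosh d\Big].$$
Therefore
$$A\ge5e^{-\sigma}\Big[(\sigma-1)^2+\frac{(\sigma-3)^2d^2}6-\cosh d\Big]+1.5\big(h(x)+h(y)\big). \tag{4.2}$$

Suppose first that $2.5\le\sigma\le4.5$. Since $g\le0.49$,
$$A-B\ge5(\sigma-1)^2e^{-\sigma}+F(x)+F(y),\qquad F(\lambda)=(1.5\lambda-2.5)e^{-\lambda}-m-0.49G .$$
The first term on the right is at least $0.68$. The function $(1.5\lambda-2.5)e^{-\lambda}$ is at least $0.06$ on $[2,4]$ and positive beyond. Together with $m\le0.082$, this gives $F(x)\ge-0.36$ and $F(y)\ge-0.29$. So $A>B$.

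Suppose now that $\sigma\ge4.5$. We claim that
$$\cosh d-1-\frac{(\sigma-3)^2d^2}6\le3.5 .$$
For $d\le2.5$, the left side is at most $\cosh d-1-\frac38d^2<2.8$. For $2.5\le d\le4.5$, we use $\sigma\ge d+2$ to bound it by $\cosh d-1-(d-1)^2d^2/6$. This function is less than $3.1$ at $d=2.5,3,\dots,4.5$, and its second derivative is at least $-3$. The claim follows.

Put $T=11-\sigma$, so that $d\le T$. By Proposition 4.1(b) and (c),
$$B-1.5\big(h(x)+h(y)\big)\le\frac{G(x)(15-y)+G(y)(15-x)}{19}=\frac{2\big[T^2(T+4)+d^2(4-T)\big]}{2299}.$$
In view of (4.2), it suffices to show that
$$\frac{e^\sigma T^2\max(T+4,8)}{\sigma^2-2\sigma-3.5}<5747. \tag{4.3}$$
The denominator is log-concave, so we can bound it below by exponential interpolation.

- On $[4.5,7]$ it is at least $7.75e^{0.56(\sigma-4.5)}$. The resulting bound for (4.3) is less than $5153$ at $\sigma=4.5$ and has logarithmic derivative less than $0.038$. So it stays below $5700$.
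- On $[7,11]$ it is at least $31.5e^{0.27(\sigma-7)}$. The resulting bound is largest at $T=2/0.73$, where it is less than $5300$. ∎

**Proposition 4.5.** *We have $A>B$ if $x\ge2$ and $y\ge11$.*

*Proof.* Put $\delta=y-x$. Dropping the last two terms of $A$, we get
$$\frac A{h(x)}\ge1.5+\frac{1-e^{-\delta}}\delta\Big[5x-\Big(8.5+\frac{3.5\delta}x\Big)\frac\delta{e^\delta-1}\Big].$$
The function $(8.5+1.75\delta)\delta/(e^\delta-1)$ is decreasing. Hence
$$\frac A{h(x)}\ge1.5+\frac{5x-8.5}{1+y-x},\qquad\text{and}\qquad\frac A{h(x)}\ge1.5+\frac{4.75x-2.1}{y-x}\quad\text{if }x\le8, \tag{4.4}$$
where the second bound uses $\delta\ge3$.

If $x\ge11$, then $B=0$ and we are done. Otherwise $B\le W(y)\big(0.234G(x)+m(x)\big)$, so it suffices to show that
$$\frac{0.234G(x)+m(x)}{h(x)}<\frac{2y-11}{11}\cdot\frac A{h(x)}. \tag{4.5}$$
The left side increases on $[2,7]$. On $[7,11]$ we bound it using $G/h\le30.2$ and $m/h\le1.75$.

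For the right side we use the second bound in (4.4) when $x\le8$, and the first when $x\ge8$. Both increase with $x$. On each interval below, we evaluate the bound at the left endpoint and minimize over $y\ge11$. The minimum is at $y=11$ in the first four columns, and is given by the arithmetic–geometric mean inequality in the last two.

| $x\in$ | $[2,4]$ | $[4,5]$ | $[5,6]$ | $[6,7]$ | $[7,8]$ | $[8,11]$ |
|---|---|---|---|---|---|---|
| left side $\le$ | $2.2$ | $3.3$ | $4.9$ | $6.6$ | $8.9$ | $8.9$ |
| right side $\ge$ | $2.3$ | $3.9$ | $5.1$ | $6.7$ | $9.1$ | $9.1$ |

This proves (4.5). ∎

*Proof of Lemma 1.9.* The functions $A$ and $B$ are symmetric, and Propositions 4.2–4.5 cover all pairs $0\le x\le y$. ∎

## 5 Heat traces of conformal images

We now apply Theorem 1.3 along a holomorphic family of domains.

*Proof of Theorem 1.1.* For $\zeta\in\mathbb D$, let $f_\zeta(z)=f(\zeta z)/\zeta$, with $f_0(z)=z$. Each $\Omega_\zeta=f_\zeta(\mathbb D)$ is a bounded domain, and it is a rotation of $\Omega_{|\zeta|}$. Put $N(\zeta)=Z_{\Omega_\zeta}(t)$. By conformal invariance of the Dirichlet integral,
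$$N(\zeta)=Z_{\mathbb D}\big(t;\log|f'(\zeta\,\cdot)|^2\big).$$
Thus $N$ is a radial function, and it is $C^2$ by Proposition 1.6.

Fix $\zeta_0\ne0$. We can also write $N(\zeta)=Z_{\Omega_{\zeta_0}}(t;\rho_\zeta)$, where
$$\rho_\zeta\big(f_{\zeta_0}(z)\big)=\log\Big|\frac{f'(\zeta z)}{f'(\zeta_0z)}\Big|^2 .$$
The function $\rho_\zeta$ vanishes at $\zeta=\zeta_0$ and is harmonic in $\zeta=\zeta_1+i\zeta_2$. So the first variation of the heat trace does not contribute to the Laplacian of $N$, and
$$\Delta N(\zeta_0)=Q(\partial_{\zeta_1}\rho)+Q(\partial_{\zeta_2}\rho),$$
where $Q$ is the form of Theorem 1.3 on $\Omega_{\zeta_0}$. Up to constant factors, the two derivatives of $\rho$ are the real and imaginary parts of $zf''(\zeta_0z)/f'(\zeta_0z)$. This function is not identically zero, because $f$ is not the identity. Hence $\Delta N(\zeta_0)>0$.

It follows that $(rN'(r))'>0$ on $(0,1)$. Since $rN'(r)\to0$ as $r\to0$, the function $N$ is strictly increasing on $[0,1)$. This holds for every $t>0$.

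Finally, for $\frac12<r<1$, domain monotonicity and scaling give
$$Z_{f(\mathbb D)}(t)\ge Z_{f(r\mathbb D)}(t)=Z_{\Omega_r}(t/r^2)\ge Z_{\Omega_{1/2}}(t/r^2).$$
Letting $r\to1$, we conclude that $Z_{f(\mathbb D)}(t)\ge Z_{\Omega_{1/2}}(t)>Z_{\mathbb D}(t)$. ∎

## 6 Open questions

The heat trace is an average of Riesz means, so Theorem 1.1 suggests a stronger inequality.

**Question 6.1.** For which $\nu>0$ does the disk minimize $\sum_j(\Lambda-\lambda_j)_+^\nu$ for every $\Lambda$, among simply connected domains of given conformal radius?

Proposition 2.1 uses that $\Omega$ is embedded in the plane, and not merely immersed.

**Question 6.2.** Does Theorem 1.1 hold for the metric $|f'|^2|dz|^2$ when $f$ is only locally univalent?

Finally, Morpurgo [Mo] studied the analogous problem on the two-sphere near the round metric. By Remark 1.5, our argument does not extend to curved metrics.

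**Question 6.3.** Does the round metric minimize the heat trace at every time, among all metrics of the same area on the two-sphere?

## References

[Ar] H. Araki, On an inequality of Lieb and Thirring, *Lett. Math. Phys.* 19 (1990), 167–170.

[FL] R. L. Frank and E. H. Lieb, Entropy and the uncertainty principle, *Ann. Henri Poincaré* 13 (2012), 1711–1717.

[FP] D. Faifman and I. Polterovich, The Faber–Krahn position of convex bodies and Gaussian measure inequalities, arXiv:2607.21539.

[HS] E. M. Harrell II and J. Stubbe, On trace identities and universal eigenvalue estimates for some partial differential operators, *Trans. Amer. Math. Soc.* 349 (1997), 1797–1809.

[Ka] D. Kalaj, Regularized Dirichlet traces: stability of the ball and boundary corrections, arXiv:2612.05982.

[LM] R. S. Laugesen and C. Morpurgo, Extremals for eigenvalues of Laplacians under conformal mapping, *J. Funct. Anal.* 155 (1998), 64–108.

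[Lu] J. M. Luttinger, Generalized isoperimetric inequalities, *J. Math. Phys.* 14 (1973), 586–593.

[LW] G. F. Lawler and W. Werner, The Brownian loop soup, *Probab. Theory Related Fields* 128 (2004), 565–588.

[Mo] C. Morpurgo, Local extrema of traces of heat kernels on $S^2$, *J. Funct. Anal.* 141 (1996), 335–364.

[PPW] L. E. Payne, G. Pólya and H. F. Weinberger, On the ratio of consecutive eigenvalues, *J. Math. and Phys.* 35 (1956), 289–298.

[PSc] G. Pólya and M. Schiffer, Convexity of functionals by transplantation, *J. Analyse Math.* 3 (1954), 245–346.

[PSz] G. Pólya and G. Szegő, *Isoperimetric Inequalities in Mathematical Physics*, Princeton University Press, 1951.

[Si] B. Simon, *Trace Ideals and Their Applications*, 2nd ed., American Mathematical Society, 2005.
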